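# Determinants, Private States, and Worst-Case Gaps for Optimization over the Sphere

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $f$ be a homogeneous polynomial of degree $d$ in $n$ real variables. The maximum of $|f|$ on the unit sphere has two standard hierarchies of upper bounds: a spectral one, and the stronger sum-of-squares (SoS) hierarchy. Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani proved that level $q$ of SoS is accurate within a factor $O_d((n/q)^{d/2-1})$. Random polynomials give a gap of $n^{d/4-1/2}$. They asked for the true worst-case gap, and whether random polynomials can be beaten by a polynomial factor even for the spectral relaxation.

For the spectral hierarchy, we determine the worst-case exponent asymptotically in $d$. We construct degree-$d$ polynomials whose gap is at least $n^{-O(d/\log d)}(n/q)^{d/2}$ at every level $q$ simultaneously. Thus the exponent is $(1/2-o(1))d$, twice that of random polynomials. When $n=d^2$, the determinant attains the worst possible gap up to a factor $2^{O(d)}$.

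For SoS, we show that random polynomials are not the worst case in any even degree $d\ge4$. There are polynomials whose degree-$d$ SoS gap is at least $n^{d/4-1/2+\delta_d}$, with $\delta_d>0$. The construction adapts the private states of quantum cryptography.

Finally, we answer a further question of the same authors by separating the two relaxations. Their values can differ by a polynomial factor in every fixed even degree $d\geq 4$, and by essentially the largest possible factor when the degree grows.

## 1. Introduction

For a homogeneous polynomial (a *form*) $f$ of degree $d$ in $n$ real variables, let
$$\|f\|_2:=\sup_{\|x\|=1}|f(x)|.$$
For $d=2$ this is an eigenvalue problem. For larger $d$ it includes the injective norm of a tensor, the $2\to4$ norm of a matrix, and the best separable state problem [BBH+12].

Efficiently computable upper bounds come from matrices. A symmetric matrix $M$ *represents* a form $g$ of even degree $q$ if $g(x)=(x^{\otimes q/2})^TMx^{\otimes q/2}$. Following Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani [BGG+17], set
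$$\Lambda(g):=\inf_M\lambda_{\max}(M),\qquad \|g\|_{sp}:=\inf_M\|M\|,$$
where $M$ ranges over the representations of $g$. The first quantity is the value of the degree-$q$ SoS relaxation. The second is the weaker *spectral relaxation*. For $q$ divisible by $2d$,
$$\|f\|_2\ \le\ \Lambda(f^{q/d})^{d/q}\ \le\ \|f^{q/d}\|_{sp}^{d/q},$$
and both bounds can be computed in time $n^{O(q)}$.

The main theorem of [BGG+17] bounds the gap of the SoS hierarchy by $2^{O(d)}(n/q)^{d/2-1}$. At constant levels, random forms have a gap of about $n^{d/4-1/2}$, the square root of this bound. The first open problem in [BGG+17] asks for the largest possible value of $\Lambda(f)/\|f\|_2$. It singles out any polynomial improvement over random forms, even for $\|\cdot\|_{sp}$, as a goal. Their third problem asks how far apart the two relaxations can be.

We obtain such an improvement for both relaxations, find the asymptotic exponent for the spectral one, and separate the two.

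### 1.1. Our Results for the Spectral Hierarchy

For $q\le n$, the gap at level $q$ of the spectral hierarchy is at most $2^{O(d)}(n/q)^{d/2}$. This is implicit in [BGG+17], and Proposition 5.7 gives a short proof. Our first theorem shows that this entire trade-off is asymptotically tight in the exponent.

**Theorem 1.1.** *There is an absolute constant $C$ with the following property. For every $d\ge4$ and all sufficiently large $n$, there is a nonzero $n$-variate form $f$ of degree $d$ such that, for every even $q$ divisible by $d$,*
$$\|f^{q/d}\|_{sp}^{d/q}\ \ge\ n^{-Cd/\log d}\cdot(n/q)^{d/2}\cdot\|f\|_2 .$$
*If $d$ is even, the same lower bound holds for $\big\|f\cdot\|x\|^{q-d}\big\|_{sp}$ for every even $q\ge d$.*

In particular, for even $d$ the largest possible value of $\|f\|_{sp}/\|f\|_2$ is $n^{d/2-O(d/\log d)}$. If the degree may grow with $n$, there is an explicit example that is tight up to a factor $2^{O(d)}$.

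**Theorem 1.2.** *Let $f$ be the $d\times d$ determinant, so that $n=d^2$. For every even $q$ divisible by $d$,*
$$\|f^{q/d}\|_{sp}^{d/q}\ \ge\ \Big(\frac{n}{4eq}\Big)^{d/2}\|f\|_2 .$$

### 1.2. Our Results for Sum-of-Squares

SoS can prove Hadamard's inequality, so the determinant is easy for it. A different construction shows that SoS, too, does polynomially worse on some forms than on random ones.

**Theorem 1.3.** *For every even $d\ge4$ there is $\delta_d>0$ such that, for all sufficiently large $n$, some nonzero $n$-variate multilinear form $f$ of degree $d$ satisfies*
$$\Lambda(f)\ \ge\ n^{d/4-1/2+\delta_d}\cdot\|f\|_2 .$$

Since $\|f\|_{sp}\ge\Lambda(f)$, this also improves the spectral lower bound in the small degrees where Theorem 1.1 gives nothing.

To compare the two relaxations, write $\Lambda^{\pm}(f):=\max\{\Lambda(f),\Lambda(-f)\}$. Then $\|f\|_2\le\Lambda^\pm(f)\le\|f\|_{sp}$.

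**Theorem 1.4.**

*(a) For every even $d\ge4$ and infinitely many $n$, an explicit form $f$ of degree $d$ satisfies*
$$\|f\|_{sp}\ \ge\ \Omega_d\Big(n^{\frac{d(d-2)}{8(d-1)}}\Big)\cdot\Lambda^\pm(f).$$
*For quartics the factor is $\Omega(n^{1/3})$.*

*(b) Let $f$ be the square of the $k\times k$ determinant, with $k\geq 2$, so that $d=2k$ and $n=k^2$. Then*
$$\|f\|_{sp}\ \ge\ \Big(\frac n{4e^2d}\Big)^{d/2}\Lambda^\pm(f).$$
*No form with these values of $n$ and $d$ has a ratio larger by more than a factor $2^{O(d)}$.*

**Remark 1.5.** Theorem 1.3 does not determine the worst-case exponent for $\Lambda$. Our $\delta_d$ is very small, and the theorem concerns degree-$d$ SoS only. All our results are unconditional statements about relaxations; they do not assert computational hardness.

### 1.3. Related Previous and Recent Works

**Arbitrary polynomials.** He, Li and Zhang [HLZ10] gave a polynomial-time $O_d(n^{d/2-1})$-approximation, and So [So11] improved it by logarithmic factors. The trade-off in [BGG+17] was recently given a shorter proof by Jeronimo, Wu and Xu [JWX26]. Hsieh, Kothari, Pesenti and Trevisan [HKPT24] obtained the corresponding bound for the canonical SoS relaxation of cubic optimization.

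**Random polynomials.** The gap $n^{d/4-1/2}$ is due to Bhattiprolu, Guruswami and Lee [BGL17]; see [HKP+17] for higher levels. For random forms of even degree, spectral certificates match this gap up to logarithmic factors [BGL17, RRS17]. Theorem 1.4 shows that the near-equivalence of spectral and SoS certificates fails in the worst case. Ghosh [Gho26] recently used random spherical harmonics to prove gaps for linear programming hierarchies.

**Structured polynomials.** For non-negative coefficients, [BGG+17] proved a gap of $\tilde\Omega(n^{1/6})$ in degree four, and lifted it to a spectral gap of about $n^{d/24}$. These gaps are smaller than those of random signed forms. We use two ideas from that work. One is to bound $\|\cdot\|_{sp}$ from below by comparing Frobenius and nuclear norms. The other is to repair a moment matrix by adding diagonal terms. The dimension of the space of partial derivatives, which we use to pass to higher levels, is a classical complexity measure [NW96].

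**Entanglement.** Tensor powers of antisymmetric states are standard examples of non-multiplicativity for the injective norm [ZCH10]. We control them using a theorem of Christandl, Schuch and Winter [CSW12]. Our use of a key, a shield and a twisting in Section 6 is modelled on the private states of Horodecki, Horodecki, Horodecki and Oppenheim [HHHO05]. They showed that twisting can hide entanglement from the partial transpose test.

### 1.4. Organization of the Paper

Section 2 fixes notation and Section 3 outlines the proofs. Section 4 collects tools. Section 5 proves Theorems 1.1 and 1.2, Section 6 proves Theorem 1.3, and Section 7 proves Theorem 1.4. Sections 5 and 6 can be read independently.

## 2. Preliminaries and Notation

Logarithms are to base $2$. The symbols $C_d,c_d$ denote positive constants that depend only on $d$ and may change from line to line.

**Tensors.** We call the indices of a tensor its *legs*. For a set $S$ of legs, the *flattening* $T_S$ is the matrix whose rows are indexed by the legs in $S$ and whose columns are indexed by the other legs. For a partition $\mathcal P=\{B_1,\dots,B_k\}$ of the legs, let
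$$\|T\|_{\mathcal P}:=\sup\ \langle T,u_1\otimes\dots\otimes u_k\rangle,$$
where $u_i$ ranges over tensors on the legs $B_i$ with Frobenius norm one. The partition into singletons gives the injective norm $\|T\|_{\rm inj}$.

**Polynomials.** We identify a form $g$ of degree $q$ with the symmetric tensor satisfying $g(x)=\langle g,x^{\otimes q}\rangle$. In terms of coefficients,
$$\langle g,h\rangle=\sum_\alpha\frac{\alpha!}{q!}\,g_\alpha h_\alpha,\qquad \|g\|_F^2=\langle g,g\rangle .$$
For even $q$, let $M_g$ be the square flattening of this tensor. Its rank is the dimension of the span of the partial derivatives of $g$ of order $q/2$. Let $R(g)$ be the dimension of the span of the partial derivatives of all orders, including $g$ itself.

**Blocks of variables.** We often split the variables into blocks $x=(x^{(1)},x^{(2)},\dots)$, which we call *sites*. A tensor $T\in(\mathbb R^N)^{\otimes d}$ defines a multilinear form in $dN$ variables,
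$$f_T(x):=\langle T,x^{(1)}\otimes\dots\otimes x^{(d)}\rangle .$$
It satisfies
$$\|f_T\|_2\le\|T\|_{\rm inj},\qquad \|f_T\|_F^2=\frac{\|T\|_F^2}{d!},\qquad R(f_T)\le\sum_{J\subseteq[d]}\operatorname{rank}T_J. \tag{2.1}$$
For the last bound, note that a nonzero derivative uses at most one variable from each site. If $J$ is the set of sites used, the derivative is given by a row of $T_J$.

For a form $P$ of degree $t$ and a set of sites $J=\{j_1<\dots<j_t\}$, let $P^J$ be the subtensor of $P$ whose $i$-th leg is restricted to site $j_i$. We regard $P^J$ as a vector.

## 3. Overview of Proofs and Techniques

### 3.1. Warmup: the Determinant

Every form $g$ of even degree satisfies $\|g\|_{sp}\ge\|g\|_F/\sqrt{\operatorname{rank}M_g}$. So the spectral relaxation does little better than the Frobenius norm on a form with few independent partial derivatives. This property is inherited by powers of the form.

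We therefore want a form that has few derivatives, but whose ratio $\|f\|_F/\|f\|_2$ is as large as that of a random form. The determinant has both properties. Its derivatives are minors up to sign, and there are at most $4^d$ minors. Its Frobenius norm is $1$, while its maximum on the sphere is $d^{-d/2}$.

### 3.2. Fixing the Degree

To let $n$ grow with $d$ fixed, take the $m$-th tensor power of the antisymmetric tensor in $(\mathbb R^d)^{\otimes d}$. Every flattening has rank at most $2^{md}$. We show that the ratio of the Frobenius norm to the injective norm is $d^{\Omega(md)}$. For large $d$, this far exceeds the rank.

This tensor has more variables than it needs. We restrict each leg to a random subspace of dimension $d^{cm}$, for a small constant $c$. Restriction cannot increase ranks. A bound on all the partition norms shows that the restricted tensor has nearly the largest ratio $\|T\|_F/\|T\|_{\rm inj}$ that its dimension allows.

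### 3.3. Beating Random Polynomials for SoS

Let $d=2t$. For a Gaussian tensor $T$, the usual SoS solution adds a multiple of $T$ to a moment matrix resembling the identity on $(\mathbb R^N)^{\otimes t}$. The loss in normalizing this solution is governed by the trace of that identity.

Suppose instead that the rows and columns of every balanced flattening of $T$ lie in subspaces of relative dimension $1/K$. We could try to replace the identity by the projectors onto these subspaces. This divides the trace by $K$, while the relative spectral norm of $T$ grows by only $\sqrt K$. To realize the gain of $\sqrt K$, we need a projector $\Pi$ with two properties:

1. Unit product vectors $x$ satisfy $\|\Pi x\|^2=O(1/K)$, as they would for a random subspace.
2. $\Pi$ can be completed to a valid moment matrix with little increase in trace.

Random subspaces fail the second property. The symmetries of a moment matrix force it to contain every other balanced flattening of $\Pi$, and these have substantial negative parts.

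We take $\Pi$ to be the average of a representation of a group of order $K$. The group moves classical registers (the *key*) between sites, and applies random rotations to further registers (the *shield*). The rotations give the first property. The movement of registers confines each unwanted flattening to few rows and columns, where it is cheap to repair. This gives the second property, with a loss of $K^{1/4}$.

Finally, we use one such projector for each set of $t$ sites. Their shields have very different sizes, which makes their overlaps with product vectors multiply.

## 4. Additional Preliminaries

### 4.1. Positive Functionals

Let $d=2t$. A linear functional $L$ on forms of degree $d$ is *positive* if $L(P^2)\ge0$ for all forms $P$ of degree $t$. Its *mass* is $L(\|x\|^d)$.

Write $f\preceq g$ if $g-f$ is a sum of squares. A form $f$ has a representation with largest eigenvalue at most $\lambda$ exactly when $f\preceq\lambda\|x\|^d$. Hence every positive $L$ of nonzero mass satisfies
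$$\Lambda(f)\ \ge\ L(f)/L(\|x\|^d). \tag{4.1}$$

For a tensor $Z\in(\mathbb R^n)^{\otimes d}$, not necessarily symmetric, define $L_Z(F):=\binom dt\langle Z,F\rangle$. The tensor of $P^2$ is the symmetrization of $P\otimes P$, so
$$L_Z(P^2)=\sum_{S\subseteq[d],\ |S|=t}P^TZ_SP. \tag{4.2}$$
If each leg of $Z$ is indexed by the variables of one site, we regard $Z$ as an element of $(\mathbb R^n)^{\otimes d}$ by padding with zeros.

**Lemma 4.1 (Diagonal repair).** *Given weights $w_I\ge0$ for $I\in[n]^t$, there is a functional $L$ of mass at most $C_d\sum_Iw_I$ such that $L(P^2)\ge\sum_Iw_IP[I]^2$ for all forms $P$ of degree $t$.*

*Proof.* Fix $I$. Let $x$ be standard Gaussian on the at most $t$ coordinates that occur in $I$, and zero elsewhere. On forms of degree $t$ in these coordinates, $P\mapsto\mathbb E P(x)^2$ is positive definite. Therefore $\mathbb EP(x)^2\ge c_dP[I]^2$ for every $P$. Also $\mathbb E\|x\|^d\le C_d$. Sum these expectation functionals with weights $w_I/c_d$. ∎

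### 4.2. Some Probability Facts

Call a random variable $X$ *$\sigma$-subgaussian* if $\mathbb Ee^{\lambda X}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$.

**Lemma 4.2 (Nets).** *There is a set $\mathcal N$ of at most $(5k)^{n_1+\dots+n_k}$ unit product tensors in $\mathbb R^{n_1}\otimes\dots\otimes\mathbb R^{n_k}$ such that every $Z$ satisfies*
$$\|Z\|_{\rm inj}\le2\max_{A\in\mathcal N}|\langle Z,A\rangle| .$$
*If $Z$ is random and $\langle Z,A\rangle$ is $\sigma$-subgaussian for every unit product tensor $A$, then with probability at least $1-2e^{-u}$,*
$$\|Z\|_{\rm inj}\le C_k\,\sigma\sqrt{n_1+\dots+n_k+u}.$$

*Proof.* Take a $1/(2k)$-net of each unit sphere. Moving the $k$ vectors to net points one at a time changes the value by at most $\|Z\|_{\rm inj}/2$. The second statement follows by a union bound. ∎

**Lemma 4.3.** *If $W$ is Haar distributed on the orthogonal group $O(H)$, then $\langle W,A\rangle$ is $\sqrt{3/H}\,\|A\|_F$-subgaussian for every matrix $A$.*

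*Proof.* Write a standard Gaussian $H\times H$ matrix in polar form as $\Gamma=W|\Gamma|$. The factor $W$ is Haar distributed and independent of $|\Gamma|$, and $\mathbb E|\Gamma|=\mu I$ for some $\mu$. We have $\mathbb E\operatorname{Tr}|\Gamma|^2=H^2$ and $\mathbb E\operatorname{Tr}|\Gamma|^4=H^2(2H+1)\le3H^3$. Hölder's inequality then gives $\mu\ge\sqrt{H/3}$. Since $\mathbb E[\Gamma\mid W]=\mu W$, Jensen's inequality gives
$$\mathbb Ee^{\lambda\langle W,A\rangle}\le\mathbb Ee^{\lambda\langle\Gamma,A\rangle/\mu}=e^{\lambda^2\|A\|_F^2/2\mu^2}.\qquad∎$$

We also use two published estimates.

**Fact 4.4** ([Tro12, Theorem 1.5]). *Let $Z$ be an $a\times b$ matrix with centered, jointly Gaussian entries. Put $v=\max\{\|\mathbb EZZ^T\|,\|\mathbb EZ^TZ\|\}$. Then $\Pr[\|Z\|\ge u]\le(a+b)e^{-u^2/2v}$.*

**Fact 4.5** ([Lat06, Theorem 1]). *Let $A$ be a tensor of order $d$, and let $\gamma_1,\dots,\gamma_d$ be independent standard Gaussian vectors. For every $r\ge2$,*
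$$\big(\mathbb E|\langle A,\gamma_1\otimes\dots\otimes\gamma_d\rangle|^r\big)^{1/r}\le C_d\sum_{\mathcal P}r^{|\mathcal P|/2}\|A\|_{\mathcal P},$$
*where the sum is over all partitions of $[d]$.*

## 5. Lower Bounds for the Spectral Hierarchy

### 5.1. From Few Derivatives to a Gap at Every Level

**Lemma 5.1.** *Let $g$ and $h\ne0$ be forms of the same even degree. Then*
$$\|g\|_{sp}\ \ge\ \frac{\langle g,h\rangle}{\|h\|_F\sqrt{\operatorname{rank}M_h}} .$$

*Proof.* If $M$ represents $g$, then the symmetrization of $M$ as a tensor is $g$. Since $h$ is symmetric, $\langle g,h\rangle=\langle M,M_h\rangle$. This is at most $\|M\|$ times the nuclear norm of $M_h$. The nuclear norm is at most $\sqrt{\operatorname{rank}M_h}\,\|h\|_F$. ∎

**Lemma 5.2.** *Let $f\ne0$ have degree $d$. For every even $q$ divisible by $d$,*
$$\|f^{q/d}\|_{sp}^{d/q}\ \ge\ \Big(\frac d{eq}\Big)^{d/2}\frac{\|f\|_F}{\sqrt{R(f)}} .$$
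*If $d$ is even and $f$ does not involve $x_n$, the same lower bound holds for $\big\|f\cdot\|x\|^{q-d}\big\|_{sp}$ for every even $q\ge d$.*

*Proof.* Put $k=q/d$. By the product rule, every derivative of $f^k$ is a linear combination of products of $k$ derivatives of $f$. Hence $\operatorname{rank}M_{f^k}\le R(f)^k$.

Bombieri's inequality [BBEM90] states that forms $g,h$ of degrees $a,b$ satisfy
$$\|gh\|_F^2\ge\frac{a!\,b!}{(a+b)!}\|g\|_F^2\|h\|_F^2 .$$
Applying it repeatedly gives
$$\|f^k\|_F^2\ \ge\ \frac{(d!)^k}{q!}\|f\|_F^{2k}\ \ge\ \Big(\frac d{eq}\Big)^q\|f\|_F^{2k}.$$
Lemma 5.1 with $g=h=f^k$ proves the first statement.

For the second, take $g=f\cdot\|x\|^{q-d}$ and $h=f\cdot x_n^{q-d}$. Every monomial of $h$ has the same coefficient in $g$. So
$$\langle g,h\rangle=\|h\|_F^2=\binom qd^{-1}\|f\|_F^2 .$$
A nonzero derivative of $h$ of order $q/2$ is a multiple of a derivative of $f$ times the power of $x_n$ that makes the degree $q/2$. Thus $\operatorname{rank}M_h\le R(f)$. Apply Lemma 5.1 and use $\binom qd\le(eq/d)^d$. ∎

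*Proof of Theorem 1.2.* The determinant has $d!$ multilinear monomials with coefficients $\pm1$, so $\|f\|_F=1$. Its derivatives are spanned by the minors, so $R(f)\le\sum_k\binom dk^2\le4^d$. Hadamard's inequality and the AM–GM inequality give $\|f\|_2\le d^{-d/2}$. Now apply Lemma 5.2. ∎

### 5.2. Partition Norms of Antisymmetric Tensors

Let
$$\epsilon:=\frac1{\sqrt{d!}}\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,e_{\pi(1)}\otimes\dots\otimes e_{\pi(d)},\qquad\psi:=\epsilon^{\otimes m}.$$
The unit vector $\psi$ has one factor $\mathbb R^d$ for each position $(j,\ell)\in[d]\times[m]$. We group the positions with the same $j$ and regard $\psi$ as a tensor of order $d$, with legs of dimension $d^m$. A flattening $\epsilon_J$ has rank $\binom d{|J|}$, so
$$\operatorname{rank}\psi_J\le2^{md}\qquad\text{for all }J\subseteq[d]. \tag{5.1}$$

**Fact 5.3** (Christandl, Schuch and Winter [CSW12, Section IV]). *Let $\phi$ be a unit vector in $(\wedge^2\mathbb C^D)^{\otimes r}\subseteq(\mathbb C^D)^{\otimes r}\otimes(\mathbb C^D)^{\otimes r}$. Its reduced density matrix $\rho$ on the first factor satisfies $\operatorname{Tr}\rho^2\le(3/4)^r$.*

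This is the purity bound behind their Theorem 2. Its asymptotic form and its form for each $r$ are equivalent, by taking tensor powers of $\phi$.

**Corollary 5.4.** *Let $u$ and $w$ be tensors. Match $r$ factors $\mathbb R^d$ of $u$ with $r$ factors $\mathbb R^d$ of $w$. Let $A$ be the projector that antisymmetrizes each matched pair and acts as the identity elsewhere. Then*
$$\|A(u\otimes w)\|\le(3/4)^{r/4}\|u\|\,\|w\|.$$

*Proof.* First suppose there are no unmatched factors. For a unit vector $\phi$ in the range of $A$,
$$|\langle\phi,u\otimes w\rangle|\le\lambda_{\max}(\rho)^{1/2}\|u\|\|w\|\le(\operatorname{Tr}\rho^2)^{1/4}\|u\|\|w\| ,$$
and Fact 5.3 applies. In general, expand the unmatched factors of $u$ and of $w$ in orthonormal bases, and sum the squared bounds. ∎

We apply this bipartite bound at every node of a binary tree. The depth of the tree supplies the factor $\log k$ below.

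**Lemma 5.5.** *Let $\theta=(4/3)^{m/16}$. Every partition $\mathcal P$ of $[d]$ into $k$ parts satisfies*
$$\|\psi\|_{\mathcal P}\le\theta^{-k(\log k-1)} .$$

*Proof.* For $B\subseteq[d]$, let $A_B$ be the projector that antisymmetrizes the positions $B\times\{\ell\}$, separately for each $\ell$. Then $A_{[d]}=\psi\psi^T$.

We claim the following. If $B$ is partitioned into $2^a$ nonempty parts and $u_1,\dots,u_{2^a}$ are unit tensors on these parts, then
$$\|A_B(u_1\otimes\dots\otimes u_{2^a})\|\le(3/4)^{ma2^a/8}. \tag{5.2}$$

The case $a=0$ is trivial. For $a\ge1$, let $B'$ and $B''$ be the unions of the first and second halves of the parts. Put
$$u=A_{B'}(u_1\otimes\dots\otimes u_{2^{a-1}}),\qquad w=A_{B''}(u_{2^{a-1}+1}\otimes\dots\otimes u_{2^a}).$$
Since $A_B=A_B(A_{B'}\otimes A_{B''})$, the left side of (5.2) equals $\|A_B(u\otimes w)\|$.

Match $2^{a-1}$ elements of $B'$ with elements of $B''$. Doing so for every $\ell$ gives $r=m2^{a-1}$ pairs of positions. The range of $A_B$ is antisymmetric in each pair. By Corollary 5.4 and induction,
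$$\|A_B(u\otimes w)\|\le(3/4)^{m2^a/8}\cdot(3/4)^{2m(a-1)2^{a-1}/8}=(3/4)^{ma2^a/8}.$$
This proves (5.2).

For general $k$, merge parts until $2^a$ remain, where $a=\lfloor\log k\rfloor$. Merging can only increase the partition norm. Finally, $a2^a\ge(k/2)(\log k-1)$. ∎

### 5.3. Reducing the Number of Variables

**Lemma 5.6.** *Let $d\ge4$, $N\ge2$ and $m=\lceil40\log N/\log d\rceil$. There is a nonzero tensor $T\in(\mathbb R^N)^{\otimes d}$ whose flattenings all have rank at most $2^{md}$, and which satisfies*
$$\|T\|_F\ \ge\ c_d\,2^{-md}N^{d/2}\,\|T\|_{\rm inj}.$$

*Proof.* Let $\Gamma_1,\dots,\Gamma_d$ be independent $d^m\times N$ standard Gaussian matrices. Define $T$ by
$$\langle T,x_1\otimes\dots\otimes x_d\rangle=\langle\psi,\Gamma_1x_1\otimes\dots\otimes\Gamma_dx_d\rangle .$$
The rank bound follows from (5.1). Every entry of $T$ has second moment $1$, so $\mathbb E\|T\|_F^2=N^d$.

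We have $\log d-1\ge\frac12\log d$ and $\log(4/3)>0.4$. So the choice of $m$ gives $\sqrt N\le\theta^{\log d-1}$. By Lemma 5.5, every partition into $k$ parts satisfies
$$N^{k/2}\|\psi\|_{\mathcal P}\le\theta^{k\log(d/k)}\le\theta^d\le2^{md}.$$

For fixed unit vectors $x_j$, the vectors $\Gamma_jx_j$ are independent standard Gaussians. Fact 4.5 with $r=N$ therefore gives
$$\big(\mathbb E|\langle T,A\rangle|^N\big)^{1/N}\le C_d2^{md}$$
for every unit product tensor $A$. The net of Lemma 4.2 has at most $(5d)^{dN}$ elements, so
$$\big(\mathbb E\|T\|_{\rm inj}^2\big)^{1/2}\le2\Big(\sum_{A\in\mathcal N}\mathbb E|\langle T,A\rangle|^N\Big)^{1/N}\le2(5d)^d\,C_d2^{md}.$$
For small enough $c_d$, the variable $\|T\|_F^2-c_d^24^{-md}N^d\|T\|_{\rm inj}^2$ thus has positive expectation. Choose an outcome where it is positive. ∎

*Proof of Theorem 1.1.* Let $N=\lfloor(n-1)/d\rfloor$ and take $T$ from Lemma 5.6. Put $f=f_T$, which does not involve $x_n$. By (2.1),
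$$R(f)\le2^{(m+1)d},\qquad \|f\|_F\ge c_d2^{-md}n^{d/2}\|f\|_2 .$$
By Lemma 5.2, both quantities in the theorem are at least
$$c_d\,2^{-3md/2}(n/q)^{d/2}\|f\|_2\ \ge\ c_d\,n^{-60d/\log d}(n/q)^{d/2}\|f\|_2 .$$
For large $n$, the constant $c_d$ is absorbed by taking $C=61$. ∎

### 5.4. The Matching Upper Bound

**Proposition 5.7.** *Every $n$-variate form $g$ of even degree $q\le n$ satisfies*
$$\|g\|_{sp}\le\|g\|_F\le2^{O(q)}(n/q)^{q/2}\|g\|_2 .$$

*Proof.* The matrix $M_g$ represents $g$, which gives the first inequality. For a standard complex Gaussian vector $z$,
$$\mathbb E|g(z)|^2=q!\,\|g\|_F^2,\qquad \mathbb E\|z\|^{2q}=n(n+1)\cdots(n+q-1)\le(2n)^q .$$
Polarization gives $|g(z)|\le2^{O(q)}\|g\|_2\|z\|^q$ for all complex $z$ [BGG+17, Section 5.1]. Combine these three statements. ∎

Taking $g=f^{q/d}$ gives the upper bound quoted in Section 1.1.

## 6. Lower Bounds for Sum-of-Squares

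Throughout this section $d=2t\ge4$ is fixed. Let $p$ be the least prime with $p\ge t$, and let $m$ be a sufficiently large multiple of $t$. Put
$$b=(10p)^4,\qquad K=p^m,\qquad\kappa=K\,b^{mp/t}.$$

### 6.1. A Subspace with a Cheap Moment Matrix

**Lemma 6.1.** *Let $h\ge\kappa$ be an integer and let $s=\kappa h$. There is an orthogonal projector $\Pi=(I+E)/K$ on $(\mathbb R^s)^{\otimes t}$ with the following properties.*

*(a) The partial trace of $\Pi$ over any one site is $(s/K)I$.*

*(b) As a tensor of order $2t$, $E$ satisfies $\|E\|_{\rm inj}\le C_dK\sqrt{\kappa/h}$.*

*(c) There is a functional $L$ on forms of degree $d$ in $(x^{(1)},\dots,x^{(t)})\in\mathbb R^{ts}$, of mass at most $C_ds^tK^{-3/4}$, such that every form $P$ of degree $t$ satisfies*
$$L(P^2)\ge\|\Pi P^{[t]}\|^2 .$$

#### 6.1.1. The construction

Let $G=\mathbb Z_p^m$, a group of order $K$. We distribute two kinds of classical registers among the $t$ sites.

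- Each site has one *marker*, with values in $G$.
- For each *layer* $\ell\in[m]$ and each $i\in\{0,\dots,p-1\}$, there is a *slot* $(\ell,i)$ with values in $[b]$. It is located at the site congruent to $\ell+i$ modulo $t$.

Since $t$ divides $m$, each site has $mp/t$ slots. Its registers therefore take $\kappa$ joint values. Since $p\ge t$, every layer has a slot at every site.

A *key* $c$ is an assignment of values to all registers. An element $g\in G$ acts on keys as follows. It adds $g$ to every marker, and it moves the content of slot $(\ell,i)$ to slot $(\ell,\,i+g_\ell\bmod p)$.

Each site also has a *shield* $\mathbb R^h$, so its total space is $\mathbb R^\kappa\otimes\mathbb R^h=\mathbb R^s$. For each key $c$, choose an independent Haar matrix $W_c\in O(h^t)$, acting on the $t$ shields jointly. Define
$$U_g(e_c\otimes\phi):=e_{gc}\otimes W_{gc}W_c^T\phi,\qquad E:=\sum_{g\ne0}U_g,\qquad\Pi:=\frac{I+E}K .$$
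The map $g\mapsto U_g$ is an orthogonal representation of $G$. Hence $\Pi$ is the orthogonal projector onto its invariant vectors.

For $g\ne0$, the operator $U_g$ changes the marker at every site. Its partial trace over any site is therefore zero. This proves (a).

#### 6.1.2. Bounding the injective norm

**Claim 6.2.** *For $g\ne0$ and $\|A\|_F=1$, the variable $\langle U_g,A\rangle$ is $\sqrt{3p/h^t}$-subgaussian.*

*Proof.* We have $\langle U_g,A\rangle=\sum_c\langle W_{gc}W_c^T,A_c\rangle$, where the $A_c$ are disjoint blocks of $A$.

Choose $\ell$ with $g_\ell\ne0$. Split the keys into $p$ classes according to the $\ell$-th coordinate of the first marker. As $c$ ranges over one class, the pairs $\{c,gc\}$ are disjoint. Within a class, the matrices $W_{gc}W_c^T$ are therefore independent and Haar distributed.

Let $X_v$ be the part of the sum from class $v$. Hölder's inequality and Lemma 4.3 give
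$$\mathbb Ee^{\lambda\sum_vX_v}\le\prod_v\big(\mathbb Ee^{p\lambda X_v}\big)^{1/p}\le\exp\Big(\frac{3p\lambda^2}{2h^t}\sum_c\|A_c\|_F^2\Big).\qquad∎$$

Apply Lemma 4.2 with $u=s$. Except with probability $2Ke^{-s}$, every $g\ne0$ satisfies
$$\|U_g\|_{\rm inj}\le C_d\sqrt{s/h^t}\le C_d\sqrt{\kappa/h},$$
where we used $t\ge2$. Summing over $g$ proves (b).

#### 6.1.3. The other flattenings are sparse

The tensor $U_g$ has an input leg and an output leg at each site. Call a set $S$ of $t$ legs *mixed* if it is neither the set of all inputs nor the set of all outputs.

**Claim 6.3.** *There are numbers $\rho(g,S)\ge1$, for $g\ne0$ and mixed $S$, such that:*

*(i) $(U_g)_S$ has at most $s^t/\rho(g,S)$ nonzero rows, and at most that many nonzero columns;*

*(ii) with probability $1-o(1)$ as $m\to\infty$, we have $\|(U_g)_S\|\le C_d\sqrt{\rho(g,S)}$ for all $g$ and $S$;*

*(iii) $\sum_{g\ne0}\rho(g,S)^{-1/2}\le K^{1/4}$ for every mixed $S$.*

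*Proof.* Fix $g$ and $S$. Join each input register by a *wire* to the output register that it determines. Thus each marker is joined to the marker at the same site, and slot $(\ell,i)$ is joined to slot $(\ell,i+g_\ell)$. In a nonzero entry of $U_g$, the values at the two ends of a wire determine each other.

A wire has both ends in $S$, has both ends outside $S$, or *crosses*. Let $\rho$, $\rho'$ and $\rho_\times$ be the numbers of assignments of values to the wires of these three types. The registers on any $t$ legs take $\kappa^t$ joint values, so
$$\rho^2\rho_\times=\kappa^t=(\rho')^2\rho_\times .$$
In particular $\rho=\rho'$. Set $\rho(g,S):=\rho$.

(i) For a nonzero entry of $(U_g)_S$, the values on the crossing wires can be read from its row index, and also from its column index. So the nonzero entries lie in $\rho_\times$ blocks with disjoint rows and disjoint columns. Each block has $\rho h^t$ rows and $\rho h^t$ columns. The total number of rows, and of columns, in these blocks is $\rho_\times\rho h^t=s^t/\rho$.

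(ii) Apply Claim 6.2 and Lemma 4.2 to one block, with $k=2$ and $u=h^t$. Except with probability $2e^{-h^t}$, its norm is at most
$$C_d\,h^{-t/2}\sqrt{2\rho h^t+h^t}\le C_d\sqrt\rho .$$
There are at most $K4^t\kappa^t$ blocks over all $g$ and $S$. Since $h\ge\kappa\ge K$, the union bound succeeds.

(iii) Let $X$ be the set of sites whose input leg is in $S$. Let $Y$ be the set of sites whose output leg is not in $S$. Since $S$ is mixed and has $t$ elements, $X$ is neither empty nor all of $[t]$.

Let $X_\ell,Y_\ell\subseteq\mathbb Z_p$ index the slots of layer $\ell$ located in $X$ and in $Y$, respectively. All wires of layer $\ell$ cross if and only if
$$X_\ell+g_\ell=Y_\ell .$$
Every layer meets every site, so $X_\ell$ is a nonempty proper subset of $\mathbb Z_p$. Because $p$ is prime, its $p$ translates are distinct. Hence at most one value of $g_\ell$ makes all wires of the layer cross.

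Let $w(g)$ be the number of layers that contain a non-crossing wire. Then $\rho^2=\rho\rho'\ge b^{w(g)}$. Therefore
$$\sum_{g\neq 0}\rho(g,S)^{-1/2}\le\sum_{g\in G}b^{-w(g)/4}\le(1+p\,b^{-1/4})^m=1.1^m\le2^{m/4}\le K^{1/4}.\qquad∎$$

#### 6.1.4. Completing the moment matrix

Fix matrices $W_c$ for which both (b) and Claim 6.3 hold. We now prove (c).

Consider (4.2) for $Z=E$. Each of the two unmixed sets $S$ contributes $\langle P^{[t]},EP^{[t]}\rangle$. For mixed $S$,
$$|P^T(U_g)_SP|\le\frac{\|(U_g)_S\|}2\Big(\sum_{I\text{ a nonzero row}}P[I]^2+\sum_{I\text{ a nonzero column}}P[I]^2\Big).$$
By Claim 6.3(i) and (ii), the coefficients on the right sum to at most $C_ds^t\rho(g,S)^{-1/2}$. Summing over $g$ and $S$ and using (iii), we get weights $w_I\ge0$ with
$$\tfrac12L_E(P^2)\ \ge\ \langle P^{[t]},EP^{[t]}\rangle-\sum_Iw_IP[I]^2,\qquad\sum_Iw_I\le C_ds^tK^{1/4}.$$

Lemma 4.1 provides a functional $L'$ of mass at most $C_ds^tK^{1/4}$ with
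$$L'(P^2)\ \ge\ \|P^{[t]}\|^2+\sum_Iw_IP[I]^2 .$$
Set $L=(\frac12L_E+L')/K$. Then
$$L(P^2)\ \ge\ \tfrac1K\langle P^{[t]},(I+E)P^{[t]}\rangle=\|\Pi P^{[t]}\|^2 .$$

It remains to bound the mass. The tensor of $\|x\|^d$ is supported on tuples in which every variable occurs an even number of times. In a nonzero entry of $E$, the two indices at site $1$ differ, because their markers differ. So $L_E$ has mass zero, and $L$ has mass at most $C_ds^tK^{-3/4}$. This completes the proof of Lemma 6.1. ∎

### 6.2. The Gap Instance

Let $r=\binom dt$, and list the $t$-subsets of $[d]$ as $J_1,\dots,J_r$. For $i=1,\dots,r$, define recursively
$$D_i=s_1\cdots s_{i-1},\qquad h_i=\kappa K^{2r+4}D_i^{2d},\qquad s_i=\kappa h_i,$$
where $D_1=1$. Put $N=s_1\cdots s_r$. Each of these numbers is a power of $K$ whose real exponent depends only on $d$. In particular,
$$N=K^{a}\quad\text{for some }a=a(d)>0. \tag{6.1}$$

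Let $\Pi_i=(I+E_i)/K$ be given by Lemma 6.1 with $h=h_i$. For large $m$, part (b) gives
$$\|E_i\|_{\rm inj}\le K^{-r}D_i^{-d}. \tag{6.2}$$

Now take $d$ sites, each with space $\mathbb R^N=\mathbb R^{s_1}\otimes\dots\otimes\mathbb R^{s_r}$. On the $i$-th factors of these sites, let $Q_i$ act as $\Pi_i$ at the sites in $J_i$ and as the identity at the others. Define the projector
$$Q:=Q_1\otimes\dots\otimes Q_r\qquad\text{on }(\mathbb R^N)^{\otimes d}.$$
Let $T=Q\gamma$, where $\gamma$ is a standard Gaussian tensor, and let $f=f_T$.

**Lemma 6.4 (Soundness).** *With probability $1-o(1)$,*
$$\|f\|_2\le C_d\,N^{1/2}K^{-r/2}.$$

**Lemma 6.5 (Completeness).** *With probability $1-o(1)$,*
$$\Lambda(f)\ge c_d\,N^{d/4}K^{-r/2}\cdot\frac{K^{1/4}}{\sqrt{\log N}} .$$

*Proof of Theorem 1.3.* By the two lemmas and (6.1), some $f$ in $dN$ variables satisfies
$$\frac{\Lambda(f)}{\|f\|_2}\ \ge\ \frac{c_d\,N^{d/4-1/2+1/(4a)}}{\sqrt{\log N}} .$$
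Replacing $m$ by $m+t$ multiplies $N$ by a constant that depends only on $d$. So for every large $n$ we can choose $m$ with $c_dn\le dN\le n$. Adding unused variables preserves $\|f\|_2$ and does not decrease $\Lambda(f)$. The theorem follows with $\delta_d=1/(5a)$. ∎

### 6.3. Upper Bound on $\|f\|_2$

*Proof of Lemma 6.4.* Let $\omega_i$ be the maximum of $\langle x,(Q_1\otimes\dots\otimes Q_i)x\rangle$ over $x=x_1\otimes\dots\otimes x_d$, where the $x_j\in\mathbb R^{D_i}\otimes\mathbb R^{s_i}$ are unit vectors. Put $\omega_0=1$. We show that
$$\omega_i\le(\omega_{i-1}+K^{-r})/K. \tag{6.3}$$

Write $B=Q_1\otimes\dots\otimes Q_{i-1}$. The operator to be bounded is $(B\otimes I+B\otimes E_i)/K$, where $E_i$ is extended by the identity at the sites outside $J_i$.

For the first term, expand $x_j=\sum_\beta v_{j,\beta}\otimes e_\beta$ in the standard basis of $\mathbb R^{s_i}$. Then
$$\langle x,(B\otimes I)x\rangle=\sum_{\beta_1,\dots,\beta_d}\Big\langle\bigotimes_jv_{j,\beta_j},\,B\bigotimes_jv_{j,\beta_j}\Big\rangle\le\omega_{i-1}\prod_j\sum_\beta\|v_{j,\beta}\|^2=\omega_{i-1}.$$

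For the second term, expand $x_j=\sum_\alpha e_\alpha\otimes u_{j,\alpha}$ in the standard basis of $\mathbb R^{D_i}$. The entries of the projector $B$ have absolute value at most $1$. By Cauchy–Schwarz and (6.2),
$$|\langle x,(B\otimes E_i)x\rangle|\le\|E_i\|_{\rm inj}\prod_j\Big(\sum_\alpha\|u_{j,\alpha}\|\Big)^2\le\|E_i\|_{\rm inj}D_i^d\le K^{-r}.$$

This proves (6.3), and hence $\omega_r\le2K^{-r}$. For a unit product tensor $x$, the variable $\langle T,x\rangle$ is a centered Gaussian with variance $\langle x,Qx\rangle\le2K^{-r}$. Lemma 4.2 with $u=N$ bounds $\|T\|_{\rm inj}$, and (2.1) finishes the proof. ∎

### 6.4. Lower Bound on $\Lambda(f)$

*Proof of Lemma 6.5.* For $J=J_i$, let $\widehat\Pi_J$ be the projector on the sites in $J$ that acts as $\Pi_i$ on their $i$-th factors and as the identity on their other factors. Since $T$ lies in the range of $Q$,
$$T_J=\widehat\Pi_J\,T_J\,\widehat\Pi_{J^c}\qquad\text{whenever }|J|=t. \tag{6.4}$$

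**Norms of $T$.** By Lemma 6.1(a), $\operatorname{rank}Q=N^dK^{-r}$, which tends to infinity. So with probability $1-o(1)$,
$$\|T\|_F^2\ge\tfrac12N^dK^{-r}. \tag{6.5}$$

Fix $J$ with $|J|=t$, and trace out the sites in $J^c$. If $J_i=J$, then $\operatorname{Tr}_{J^c}Q_i=s_i^t\,\Pi_i$. If $J_i\ne J$, then $J_i$ meets $J^c$, and Lemma 6.1(a) gives $\operatorname{Tr}_{J^c}Q_i=(s_i^t/K)I$. Therefore
$$\mathbb E\,T_JT_J^T=\operatorname{Tr}_{J^c}Q=N^tK^{1-r}\,\widehat\Pi_J .$$
The same formula applies to $T_J^T=T_{J^c}$. By Fact 4.4, with probability $1-o(1)$,
$$\lambda:=\max_{|J|=t}\|T_J\|\le C_d\sqrt{N^tK^{1-r}\log N}. \tag{6.6}$$

**Extending the functionals.** Let $J=J_i$, and let $L_i$ be the functional from Lemma 6.1(c) for $\Pi_i$. Name its variables $y^{(j)}\in\mathbb R^{s_i}$, for $j\in J$. Choose independent uniform sign vectors $\xi^{(j)}\in\{\pm1\}^{N/s_i}$ and substitute
$$x^{(j)}=y^{(j)}\otimes\xi^{(j)}\quad(j\in J),\qquad x^{(j)}=0\quad(j\notin J),$$
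with $y^{(j)}$ placed in the $i$-th factor. Define
$$L^J(F):=\mathbb E_\xi\,L_i\big(F(x(y,\xi))\big).$$

Under this substitution, the subtensor $P^J$ becomes its contraction with $\bigotimes_{j\in J}\xi^{(j)}$. This product of sign vectors has second moment matrix $I$. Also $\|x\|^2=(N/s_i)\|y\|^2$, and $f$ vanishes. Lemma 6.1(c) thus gives
$$L^J(P^2)\ge\|\widehat\Pi_JP^J\|^2,\qquad L^J(\|x\|^d)\le C_dN^tK^{-3/4},\qquad L^J(f)=0. \tag{6.7}$$

**The final functional.** Set
$$L:=L_T+\lambda\sum_{|J|=t}L^J .$$
By (4.2) and (6.4),
$$L_T(P^2)=\sum_{|J|=t}(P^J)^TT_JP^{J^c}\ \ge\ -\lambda\sum_J\|\widehat\Pi_JP^J\|\,\|\widehat\Pi_{J^c}P^{J^c}\|\ \ge\ -\lambda\sum_J\|\widehat\Pi_JP^J\|^2 .$$
Together with (6.7), this shows that $L$ is positive.

The legs of $T$ lie in distinct sites. Hence $L_T$ has mass zero, and
$$L(f)=L_T(f)=\binom dt\frac{\|T\|_F^2}{d!}>0 .$$
Since $L(f)\le\Lambda(f)L(\|x\|^d)$, the mass of $L$ is nonzero. By (4.1) and (6.5)–(6.7),
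$$\Lambda(f)\ \ge\ \frac{c_d\,N^{2t}K^{-r}}{\sqrt{N^tK^{1-r}\log N}\cdot N^tK^{-3/4}}\ =\ c_d\,N^{t/2}K^{-r/2}\frac{K^{1/4}}{\sqrt{\log N}} .\qquad∎$$

## 7. Separating $\Lambda(\cdot)$ from $\|\cdot\|_{sp}$

*Proof of Theorem 1.4(a).* Let $d=2t$. At each vertex $j$ of the complete graph on $[d]$, place a tensor of variables $x^{(j)}\in(\mathbb R^s)^{\otimes(d-1)}$, with one leg for each incident edge. Thus $n=ds^{d-1}$.

For $J\subseteq[d]$, let $u_J$ be the tensor obtained by contracting the $x^{(j)}$, $j\in J$, along all edges inside $J$. Let $f=u_{[d]}$. For every $J$ we have $f=\langle u_J,u_{J^c}\rangle$.

The form $f$ has $s^{\binom d2}$ multilinear monomials, each with coefficient $1$. Every nonzero derivative of order $t$ is an entry of some $u_J$ with $|J|=t$. Hence $\operatorname{rank}M_f\le\binom dts^{t^2}$, and Lemma 5.1 gives
$$\|f\|_{sp}\ \ge\ c_d\,s^{(\binom d2-t^2)/2}=c_d\,s^{d(d-2)/8}.$$

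For $j\notin J$, each entry of $u_{J\cup\{j\}}$ is the inner product of a slice of $u_J$ with a slice of $x^{(j)}$. Lagrange's identity therefore gives $\|u_{J\cup\{j\}}\|^2\preceq\|u_J\|^2\|x^{(j)}\|^2$. By induction, for $|J|=t$,
$$\|u_J\|^2\preceq\prod_{j\in J}\|x^{(j)}\|^2\preceq\|x\|^d .$$
Hence $\pm f\preceq\frac12(\|u_J\|^2+\|u_{J^c}\|^2)\preceq\|x\|^d$, so $\Lambda^\pm(f)\le1$. Substituting $s=(n/d)^{1/(d-1)}$ proves the claim. ∎

*Proof of Theorem 1.4(b).* Lemma 5.2, applied to the $k\times k$ determinant with $q=2k$, gives $\|f\|_{sp}\ge(8e)^{-k}$.

Let $x_1,\dots,x_k$ be the rows of the matrix. For an alternating tensor $w$ and a vector $v$,
$$\|w\|^2\|v\|^2-\|w\wedge v\|^2=\|\iota_vw\|^2,$$
where $\iota_v$ denotes contraction with $v$. Applying this one row at a time gives
$$f=\|x_1\wedge\dots\wedge x_k\|^2\ \preceq\ \prod_i\|x_i\|^2\ \preceq\ \frac1{k!}\Big(\sum_i\|x_i\|^2\Big)^k .$$
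So $\Lambda(f)\le1/k!$. Also $\Lambda(-f)\le0$, since $f$ is a square. Thus
$$\frac{\|f\|_{sp}}{\Lambda^\pm(f)}\ \ge\ \frac{k!}{(8e)^k}\ \ge\ \Big(\frac k{8e^2}\Big)^k=\Big(\frac n{4e^2d}\Big)^{d/2}.$$
Optimality follows from Proposition 5.7 and the inequality $\|g\|_2\le\Lambda^\pm(g)$. ∎

## 8. Open Problems

1. What are the exact worst-case exponents for quartics? For both $\Lambda$ and $\|\cdot\|_{sp}$, Theorem 1.3 shows that they exceed $1/2$.
2. Is the loss $d/\log d$ in the exponent of Theorem 1.1 necessary?
3. Does Theorem 1.3 extend to every constant level of SoS, with $\delta$ depending on the level?
4. Can the forms of Theorem 1.1 be constructed deterministically? The only random step is the restriction in Lemma 5.6.
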